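\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof}. }
\newcommand{\rems}{\medskip\noindent{\it Remarks}.}
\newcommand{\ul}{\underline}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Granger Causality from Filtered and Downsampled Data:\\
A Sharp Threshold in the Number of Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
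Many recordings of dynamic networks, fMRI among them, pass each channel
through its own unknown filter and then sample more slowly than the
network evolves. Both operations distort Granger causality (GC) and the
Geweke measures of its strength (GEMs). Solo posed the reverse question:
what do such data reveal about causality on the fast time scale?

We show that the answer depends on the number of channels. Let $d$
channels be downsampled by a factor $m$. If $d\ge 2m$ then, under explicit
conditions that hold generically, the lowest order state space or
autoregressive network consistent with the observed spectrum is the true
one. Its GC relations and GEMs are recovered. So are the filters, up to
gains and a common all pass factor. Only second moments are used, and the
fitted filters may have any length, phase and delay. For autoregressions
we give an estimator with the parametric rate up to a logarithm.

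The threshold is sharp. If $d<2m$, any generic network reproduces any
smooth positive definite spectrum exactly, given suitable filters and
finite order noise. Identification also fails without noise.
\end{abstract}

\section{\bf Introduction}
Granger causality \cite{Gr69} and the strength measures of Geweke
\cite{Ge82,Ge84} are standard tools for finding the direction of
interaction in a network. Their use in fMRI faces two obstacles. Neural
activity reaches the scanner through a hemodynamic response function
(HRF) that is unknown and varies between regions. And the result is
sampled too slowly. Economists have long met the same difficulties in
temporal aggregation \cite{Si71}.

Solo \cite{So15} separated two problems. The \ul{forward} question asks
whether a unidirectional relation survives filtering and downsampling. The
\ul{reverse} question asks what the filtered, downsampled series imply
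about the underlying ones, and he regarded it as the more important. He
proved that minimum phase filters preserve GEMs and that downsampling
preserves strong non-causality. On the reverse question he gave bivariate
examples of spurious causality, and concluded that GC analysis of fMRI
cannot reveal neuronal driving relations.

Later work has refined the forward picture. Conditions under which noise,
filtering and subsampling distort GC are given in \cite{ADD19}, and the
loss of detectability under slow sampling is studied in \cite{BS17}.
Several HRF models are minimum phase over wide parameter ranges, though
not when they have an initial dip \cite{NBSR23}. That work leaves the
sampling problem open.

Positive results on the reverse question have generally needed a known
observation scheme. Second moments generically identify an autoregression
from mixed frequency data \cite{AD16}, and \cite{Ml26} treats an unknown
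latent frequency under stock or flow sampling. Non-Gaussian shocks identify
subsampled first order autoregressions \cite{Go15,TFS19}. The result of
\cite{Ba26} allows indirect measurement, but assumes nonstationarity and
assumes that the latent series can be consistently reconstructed. We know
of no theorem that recovers fast GC from stationary Gaussian data when
unknown filters and downsampling act together.

Here we give such a theorem, and find how many channels it needs. A count
suggests the answer. At each frequency the observed spectrum supplies
$d^2$ real numbers. It is a sum of $m$ aliases, and in each alias the
filters contribute $2d-1$ real unknowns. For $d\ge2$,
\[
d^2>m(2d-1)\quad\Longleftrightarrow\quad d\ge 2m .
\]
The count does not show that the surplus equations are independent, or
that they have only one solution. Proving this takes two steps.

Firstly we undo the downsampling. Assigning two channels to each alias
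leads to a proof that the data fix the fast spectrum up to a diagonal
filter. Secondly we undo that filter, by showing that every nontrivial
diagonal filter raises the model order. The combination is our main
result, Theorem V. Its converse is Theorem VII. Every downsampled bivariate
system lies below the threshold, so there is no conflict with the examples
in \cite{So15}.

Several ideas are borrowed. Exchanging channels for sampling rate is
classical when the filters are known \cite{Pa77}, and differences between
channels are the basis of blind equalization \cite{XLTK95}. The use of
stress matrices to prove uniqueness comes from rigidity theory \cite{Co05},
with a parallel in tensor decomposition \cite{CO12}. Recovering hidden
structure from a variety of measurements is the approach of \cite{GTT19}.
The dimension count in Appendix A follows \cite{Son02}.

Section 2 sets up the model. Section 3 solves the problem at one frequency.
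Sections 4 and 5 undo the downsampling and the filtering, and section 6
answers the reverse question. Section 7 proves sharpness, section 8 treats
estimation and section 9 concludes. Two appendices verify that our
conditions are generic.

\subsection{\bf Acronyms and Notation}
We keep the acronyms GC, GEM, ISS (innovations state space) and VAR (vector
autoregression) of \cite{So15}. Likewise dn-wgc and dn-sgc stand for does
not weakly, and does not strongly, Granger cause. The strong form also
requires uncorrelated innovations.

The lag operator $L$ doubles as a complex variable, and $\T$ is the unit
circle. We write $\circ$ for the entrywise product, $M^*$ for the conjugate
transpose and $M_{IJ}$ for the submatrix with rows $I$ and columns $J$.
A null set has Lebesgue measure zero. We use standard facts on algebraic
and semialgebraic sets \cite{Ha92,BCR98}. In particular, quantifiers
preserve semialgebraicity, and a semialgebraic set is null iff it has less
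than full dimension, in which case a nonzero polynomial vanishes on it.

\section{\bf State Space Models, Filtering and Downsampling}

\subsection{\bf The Network}
The fast process $z_t$ is real, stationary and zero mean, with $d\ge2$
channels. It obeys an ISS model $(A,C,K,\Sigma)$ with $A$ and $A-KC$ stable
and $\Sigma>0$. Its spectrum is
\[
f(L)=H(L)\Sigma H^T(L^{-1}),\qquad H(L)=I+C(L^{-1}I-A)^{-1}K .
\]
We call $f$ the \ul{network}. Note that $f(L^{-1})=f^T(L)$ and that $f>0$
on $\T$. The ISS order of $f$ is its least possible state dimension.

A VAR($p$) has $H^{-1}(L)=a(L)=I-\sum_1^pA_kL^k$. Its GC graph has the edge
$j\to i$, for $i\ne j$, when $a_{ij}\not\equiv0$. Then $j$ is a parent of
$i$ and $i$ is a child of $j$.

At a point of the Riemann sphere, let $\delta(M)\ge0$ be the highest order
of pole among the minors of a rational matrix $M$. The sum of these numbers
over the sphere is the McMillan degree $\deg M$. The following facts are
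known.

\hd{Result I}.

(a) A network of ISS order $n$ has $\deg f=2n$ \cite{Ka80,HD88}.

(b) The map $(A_1,\dots,A_p,\Sigma)\mapsto f^{-1}$ is a bijection from the
stable VAR($p$) models onto the trigonometric matrix polynomials of degree
at most $p$ that have real coefficients and are positive definite on $\T$
(the matrix Fej\'er--Riesz theorem).

(c) GC relations and GEMs are determined by $f$. They are unchanged by a
diagonal filter which is one-sided and stable together with its inverse
(minimum phase), and by a scalar all pass filter \cite[Theorem VI]{So15}.

\subsection{\bf The Observations}
Fix a sampling multiple $m\ge2$. We observe
\[
\bar z_k=(\Phi(L)z)_{mk}+n_k,\qquad \Phi=\diag(\phi),\quad
\phi=(\phi_1,\dots,\phi_d)^T .
\]
Each filter $\phi_i$ has real, absolutely summable coefficients and may be
two-sided. The noise $n_k$ is uncorrelated with $z$. It has a rational
spectrum $N\ge0$, which may be zero and need not be diagonal. A \ul{model}
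is a triple $(f,\Phi,N)$.

Let $\zeta=e^{2\pi\mathrm i/m}$. For $l=1,\dots,m$ put
$F_l(L)=f(\zeta^lL)/m$ and $u_l(L)=\phi(\zeta^lL)$. The aliasing formula
gives the observed spectrum $S$ as
\begin{equation}
S(L^m)=N(L^m)+\Psi_{F(L)}\big(u(L),\overline{u(L)}\big),\qquad
\Psi_F(u,v)=\sum_{l=1}^mF_l\circ u_lv_l^T . \label{alias}
\end{equation}
Two models are \ul{equivalent} if they have the same $S$.

Two changes always give an equivalent model. One replaces $(f,\Phi)$ by
$(GfG,\psi\Phi G^{-1})$, where $G$ is a constant nonsingular real diagonal
matrix and $\psi$ is a scalar all pass filter. The other, for even $m$
only, replaces $(f(L),\Phi(L))$ by $(f(-L),\Phi(-L))$. We call it
\ul{alternation}, since it turns $z_t$ into $(-1)^tz_t$. Neither change
affects GC relations or time domain GEMs. Alternation shifts the frequency
domain GEMs by $\pi$.

\subsection{\bf Two Conditions}
Put $s=\min(m,\lfloor d/2\rfloor)$. Given disjoint pairs of channels
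$B_1,\dots,B_s$, with $B_a=(i,i')$ and $B_b=(j,j')$, define the cross ratio
\[
\kappa_{ab}(M)=\frac{M_{ij}M_{i'j'}}{M_{ij'}M_{i'j}} .
\]
It is unaffected by scaling rows and columns. For instance
$1/\kappa_{aa}(f)$ is the squared coherence of the pair $B_a$.

\hd{Pairing Condition Pr}. No entry of $f$ vanishes identically, and the
pairs can be chosen so that for each $a,b\le s$ the $m$ functions
$\kappa_{ab}(f(\zeta^lL))$ are distinct.

\hd{Diversity Condition Dv}. For every null semialgebraic set
$Z\subset\T\times\C^{md}$, we have $(L,u(L))\notin Z$ for almost every $L$.

\medskip
Thus Pr says that the aliases of the network differ, and Dv says that the
filters obey no algebraic relation. Both are imposed on the true model
only. Pr is verified in section 6. For Dv we have,

\hd{Theorem I}.

(a) Dv holds for the gamma HRFs
\[
\phi_i(L)=\sum_{t\ge1}\sum_{k=1}^{k_i}
c_{ik}\,t^{\gamma_{ik}}e^{-t/\tau_{ik}}L^t,\qquad k_i\ge1,\ c_{ik}\ne0,
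\]
if the $\gamma_{ik}>0$ are irrational and the $\tau_{ik}>0$ are all distinct.

(b) Dv holds with probability 1 if the coefficients of one-sided filters
are independent, have densities and are almost surely absolutely summable.

(c) Let $\{Z_\tau\}$ be a semialgebraic family of null sets with at most
$r$ real parameters, and let $q\ge2m(r+1)$. In each channel fix all
coefficients except those at lags $0,\dots,q-1$. For almost every choice of
the latter, the property in Dv holds for all the $Z_\tau$ at once.

\pf See Appendix A.

\medskip
So Dv holds for almost all parameter values of the usual double gamma HRF,
when each region has its own parameters. Part (c) will cover filters of
finite length.

\section{\bf Aliasing at One Frequency}
In this section $F=(F_1,\dots,F_m)$ is a fixed list of complex $d\times d$
matrices. Call it \ul{separated} if no entry is zero and, for each
$a,b\le s$, the numbers $\kappa_{ab}(F_1),\dots,\kappa_{ab}(F_m)$ are
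distinct. Under Pr, $F(L)$ is separated for all but finitely many $L$.

\subsection{\bf Stresses}
The derivative of $\Psi_F$ at $(u,v)$ has range
\[
\cT(u,v)=\Big\{\sum_lF_l\circ(\xi_lv_l^T+u_l\eta_l^T):
\ \xi_l,\eta_l\in\C^d\Big\}.
\]
The choices $(\xi_l,\eta_l)=c_l(u_l,-v_l)$ give zero, so
$\dim\cT\le m(2d-1)$. Call $(u,v)$ \ul{regular} if equality holds. A
\ul{stress} of $(u,v)$ is a matrix $W$ with $\sum W_{ij}X_{ij}=0$ for all
$X\in\cT(u,v)$. Equivalently,
\begin{equation}
(W\circ F_l)v_l=0,\qquad u_l^T(W\circ F_l)=0,\qquad l=1,\dots,m.
\label{stress}
\end{equation}
The regular points form a Zariski open set, and on it the space of stresses
varies continuously.

Now let $d\ge2m$. Partition the channels into \ul{blocks}: the pairs
$B_1,\dots,B_m$ and the remaining single channels. Let $u^0_l$ be the
indicator vector of $B_l$. Let $W^0$ be the block diagonal matrix that
equals 1 on each single channel and has
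\begin{equation}
(W^0\circ F_l)_{B_lB_l}=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\label{w0}
\end{equation}
For $x\in\C^m$, obtain $W(x)$ from $W^0$ by adding $x_l$ to the first
diagonal entry of block $B_l$, for each $l$.

\hd{Lemma I}. Let $d\ge2m$ and let $F$ be separated.

(a) The point $(u^0,u^0)$ is regular.

(b) For every small matrix $E$ there is an $x$, tending to 0 with $E$, such
that $W=W(x)+E$ is a stress of a regular point and every $W\circ F_l$ has
rank $d-1$.

(c) The stresses of regular points span $\C^{d\times d}$.

\pf \ul{(a)}. Let $(\xi,\eta)$ lie in the kernel of the derivative. For
$k\ne l$ the entries in $B_k\times B_l$ give
\begin{equation}
F_{l,ij}\xi_{l,i}+F_{k,ij}\eta_{k,j}=0,\qquad i\in B_k,\ j\in B_l .
\label{four}
\end{equation}
If one of these four unknowns were nonzero then all would be, and we would
get $\kappa_{kl}(F_k)=\kappa_{kl}(F_l)$. So they vanish. If $i$ is a single
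channel and $j\in B_l$, the entries $(i,j)$ and $(j,i)$ give
$\xi_{l,i}=\eta_{l,i}=0$. Thus $\xi_l,\eta_l$ are supported on $B_l$, where
$\xi_{l,i}+\eta_{l,j}=0$. The kernel therefore has dimension $m$.

\ul{(b)}. For $k\ne l$ the block $B_k$ of $W^0\circ F_l$ is nonsingular,
since $\kappa_{kk}(F_l)\ne\kappa_{kk}(F_k)$. So $W^0\circ F_l$ has rank
$d-1$, both null spaces are spanned by $u^0_l$, and the cofactor matrix is
a nonzero multiple of $u^0_l(u^0_l)^T$. Hence the $m$ equations
$\det(W\circ F_l)=0$ have a nonsingular diagonal Jacobian in $x$ at
$x=0$, $E=0$. Solve them by the implicit function theorem. The ranks remain
$d-1$, and the null vectors $u_l,v_l$ can be taken close to $u^0_l$. So
$(u,v)$ is regular by (a), and (\ref{stress}) holds.

\ul{(c)}. By (b) some such stress $W$ has no zero entry. If $D_1,D_2$ are
nonsingular and diagonal, $D_1WD_2$ is a stress of the regular point
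$(D_1^{-1}u_l,D_2^{-1}v_l)_l$. These matrices span $\C^{d\times d}$. \done

\subsection{\bf Uniqueness}
We now show that the set of possible observed spectra determines the
aliases, up to row and column scaling.

\hd{Theorem II}. Let $d\ge2m$ and let $F$ be separated.

(a) Let $F'_1,\dots,F'_m$ be any matrices with nonzero diagonal entries.
Suppose that, for a fixed $E$ and a Zariski dense set of $(u,v)$, the
matrix $E+\Psi_F(u,v)$ is in the range of $\Psi_{F'}$. Then $E=0$, and each
$F'_k$ equals $F_l\circ\alpha\beta^T$ for some $l$ and some vectors
$\alpha,\beta$ with nonzero entries.

(b) For $(u,v)$ outside a proper algebraic set,
$\Psi_F(u',v')=\Psi_F(u,v)$ implies $u'_lv_l'^T=u_lv_l^T$ for every $l$.

(c) Suppose $\dot N+\Psi_{\dot F}(u,v)\in\cT(u,v)$ for a Zariski dense set
of $(u,v)$, where $\dot N,\dot F$ are fixed. Then $\dot N=0$, and for each
$l$ the ratios $\dot F_{l,ij}/F_{l,ij}$ have the form $\alpha_i+\beta_j$.

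\smallskip\noindent\ul{Proof of (a)}.
Let $\cJ,\cJ'$ be the Zariski closures of the ranges of $\Psi_F,\Psi_{F'}$.
They are irreducible cones, and Lemma I(a) gives
$\dim\cJ=m(2d-1)\ge\dim\cJ'$. Since $E+\cJ\subset\cJ'$, these two sets are
equal. Scaling gives $tE+\cJ=\cJ'$ for all $t\ne0$. Letting $t\to0$ gives
$\cJ\subset\cJ'$, and so $\cJ=\cJ'$.

Take a generic $(u,v)$. It is regular, and $X=\Psi_F(u,v)$ is a smooth
point of $\cJ$ with tangent space $\cT(u,v)$. This space contains $E$,
because $X+tE\in\cJ$ for all $t$. Also $X=\Psi_{F'}(u',v')$ for some
$(u',v')$. Here every $v'_k\ne0$, since sums of $m-1$ terms form a set of
smaller dimension. The derivative of $\Psi_{F'}$ at $(u',v')$ maps into the
same tangent space. So each stress $W$ of $(u,v)$ has
$(W\circ F'_k)v'_k=0$. Thus
\begin{equation}
\sum W_{ij}E_{ij}=0,\qquad \det(W\circ F'_k)=0 . \label{key}
\end{equation}
By continuity (\ref{key}) holds for the stresses of all regular points.
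Lemma I(c) now gives $E=0$.

Fix $k$. Say that $B_a$ \ul{matches} $l$ if the entrywise ratio $F'_k/F_l$
is singular on $B_a\times B_a$. That block of the ratio then has rank one
and no zero entry. By separation, a pair matches at most one $l$.

Apply (\ref{key}) to $W^0$, built after any reordering of the $F_l$. The
determinant is a product over the blocks. So every bijection from pairs to
aliases sends some pair to an alias that it matches. But each pair fails to
match at least $m-1$ aliases. By Hall's marriage theorem a bijection with
no match exists, unless all pairs match the same $l$. So they do. Put
$R=F'_k/F_l$ entrywise. After scaling the rows and columns of $F'_k$ we may
assume that $R_{ij}=1$ on all diagonal blocks.

Next take a cycle through two or three distinct blocks, $B_l\to B\to B_l$
or $B_l\to B\to B'\to B_l$. For each arrow choose a position, with its row
in the block before the arrow and its column in the block after. Add small
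numbers with product $t\ne0$ to $W(x)$ at these positions, and choose $x$
by Lemma I(b). Call the result $W$. A nonzero term in a determinant
expansion uses all the new positions or none. Therefore
\begin{equation}
\det(W\circ F_l)=g_0(x)+t\,g_1(x),\qquad
\det(W\circ F'_k)=g_0(x)+t\rho\,g_1(x), \label{cycle}
\end{equation}
where $\rho$ is the product of the entries of $R$ at the chosen positions.

Up to sign, $g_1(0)$ is a product of three kinds of factor: the chosen
entries of $F_l$, one entry of $W^0\circ F_l$ from each pair on the cycle,
and the determinants of the blocks off the cycle. None is zero, since the
only singular block $B_l$ is on the cycle. Both determinants in
(\ref{cycle}) vanish, so $\rho=1$.

Cycles of length two show that $R$ is a constant $r_B$ on $B_l\times B$ and
is $1/r_B$ on $B\times B_l$. Cycles of length three then give
$R=r_{B'}/r_B$ on $B\times B'$. So $R$ has rank one and no zero entry.

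\smallskip\noindent\ul{Proof of (b)}.
By Lemma I(b), a generic $(u,v)$ has a stress $W$ with every $W\circ F_l$
of rank $d-1$. The tangent space argument above shows that $W$ is also a
stress of $(u',v')$. So (\ref{stress}) gives $u'_lv_l'^T=c_lu_lv_l^T$.
Regularity makes the matrices $F_l\circ u_lv_l^T$ linearly independent,
whence $c_l=1$.

\smallskip\noindent\ul{Proof of (c)}.
The hypothesis is a rank condition, so it extends to all regular points.
Multiplying the $u_l$ by nonzero scalars leaves $\cT$ unchanged. Hence
$\dot N$ and each $\dot F_l\circ u_lv_l^T$ lie in $\cT$ separately.
Lemma I(c) gives $\dot N=0$. Also every stress of a regular point has
\begin{equation}
u_l^T(W\circ\dot F_l)v_l=0 . \label{inf}
\end{equation}
Put $R=\dot F_l/F_l$ entrywise. Using $W^0$, with alias $l$ assigned to any
pair $(i,i')$, we get $R_{ii}+R_{i'i'}=R_{ii'}+R_{i'i}$. Subtracting terms
$\alpha_i+\beta_j$ from $R$ preserves (\ref{inf}), so we may assume $R=0$
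on the diagonal blocks.

For the $W$ in (\ref{cycle}), the cofactor matrix of $W\circ F_l$ is
proportional to $u_lv_l^T$. So by (\ref{inf}) the derivative of
$\det(W\circ(F_l+\epsilon\dot F_l))$ at $\epsilon=0$ vanishes. It equals
$t\,g_1(x)$ times the sum of $R$ over the chosen positions. All these sums
are thus zero. As in (a), $R=r_{B'}-r_B$ on $B\times B'$, with
$r_{B_l}=0$. \done

\section{\bf Undoing Downsampling}
Condition Dv lets us apply Theorem II to a single observed spectrum.

\hd{Theorem III}. Let $d\ge2m$ and let $(f,\Phi,N)$ obey Pr and Dv. Let
$f'$ be a network and $N'$ a noise spectrum, each of any finite order.

(a) Suppose $S(L^m)-N'(L^m)$ is in the range of $\Psi_{F'(L)}$ for a set of
$L\in\T$ of positive measure. Then $N'=N$ and, after alternation of $f'$ if
needed,
\begin{equation}
f'_{ij}(L)=\alpha_i(L)f_{ij}(L)\beta_j(L) \label{ab}
\end{equation}
for nonzero rational functions $\alpha_i,\beta_j$.

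(b) If $(f',\Phi',N')$ is equivalent to $(f,\Phi,N)$ then, after the same
alternation, $\Phi'f'\Phi'^*=\Phi f\Phi^*$ on $\T$.

(c) No model with a smaller sampling multiple has the spectrum $S$.

\pf \ul{(a)}. Let $Z(f',N')$ be the set of $(L,u)$ for which
\[
N(L^m)-N'(L^m)+\Psi_{F(L)}(u,\bar u)
\]
is in the range of $\Psi_{F'(L)}$. It is semialgebraic, and by Dv it is not
null. So for infinitely many $L$ its fibre has positive measure. The points
$(u,\bar u)$ from such a fibre are Zariski dense in $\C^{2md}$.

Apply Theorem II(a) at these $L$. Since $N-N'$ is rational, it is zero.
Moreover one root of unity $\sigma=\zeta^l$ serves for infinitely many $L$.
So the rational matrix $R_{ij}(L)=f'_{ij}(L)/f_{ij}(\sigma L)$ has rank one
identically, and none of its entries is zero identically.

Let $\kappa(L)=\kappa_{11}(f(L))$, so that
$\kappa_{11}(f'(L))=\kappa(\sigma L)$. Both are unchanged by
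$L\mapsto L^{-1}$, which transposes a spectrum. Hence
$\kappa(\sigma L)=\kappa(\sigma/L)=\kappa(L/\sigma)$, and Pr forces
$\sigma^2=1$. Alternation removes the case $\sigma=-1$.

\ul{(b)}. Let $Z_0$ be the set of $(L,u)$ at which $F(L)$ is not separated,
or $(u,\bar u)$ is not regular, or the implication in Theorem II(b) fails
at $(u,\bar u)$. It is semialgebraic and null. By Dv, $(L,u(L))\notin Z_0$
for almost every $L$.

On $\T$, off a finite set, $R$ is Hermitian of rank one with positive
diagonal. So $R=gg^*$ for a vector function $g$. By (\ref{alias}), the
network $f$ gives the same $S$ with $g\circ\phi'$ as with $\phi$.
Theorem II(b) yields, almost everywhere,
\begin{equation}
(g\circ\phi')(g\circ\phi')^*=\phi\phi^* . \label{phi}
\end{equation}
Multiply entrywise by $f$ and use continuity.

\ul{(c)}. Define $Z(f',N')$ using $m'<m$ aliases of $f'$. The range now has
dimension at most $m'(2d-1)<\dim\cJ$. So $Z(f',N')$ is null, and Dv
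excludes the model. \done

\medskip
Part (b) recovers the fast spectrum of the filtered series. With
Result I(c) it gives,

\hd{Corollary I}. In Theorem III(b), suppose each of $\Phi,\Phi'$ is
minimum phase up to a scalar all pass factor. Then $f$ and $f'$ have the
same GC relations and GEMs, whatever their orders.

\section{\bf Undoing Filtering}
With filters of arbitrary phase some appeal to model order is unavoidable,
since a delay can always be moved from a filter into the network. We show
that choosing the least order is enough.

Call a $d\times d$ matrix $M$ \ul{mixing} if
\begin{equation}
\rank M_{IJ}>\tfrac12(|I|+|J|-d)\quad\mbox{for all nonempty }I,J.
\label{mix}
\end{equation}
This is a stability condition, in the sense of geometric invariant theory,
on the columns of $[I_d\ M]$. Call $M$ \ul{fully indecomposable} if
$M_{IJ}\ne0$ for all nonempty $I,J$ with $|I|+|J|=d$. We need one condition
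for ISS models and another for VARs.

\hd{Mixing Condition Mx}. At each point of the Riemann sphere, at least one
of $f,f^{-1}$ is finite and mixing.

\hd{Indecomposability Condition In}. The network is a VAR($p$), and the
matrix polynomial $L^pf^{-1}(L)$ is fully indecomposable at each $L\in\C$.

\hd{Theorem IV}. Let the networks $f,f'$ obey (\ref{ab}). Suppose either

(a) $f$ obeys Mx and the ISS order of $f'$ is at most that of $f$; or

(b) $f$ obeys In and $f'$ is a VAR of order at most $p$.

\noindent Then $f'=GfG$ for a constant real diagonal matrix $G$.

\pf It is enough to show that each $\alpha_i\beta_j$ is constant. The
matrix of these constants is then real and symmetric, of rank one, with
positive diagonal, and so equals $gg^T$ for a real vector $g$.

\ul{(a)}. Fix a point $L_0$, and let $\ord$ denote order of vanishing
there. Put
\[
\mu(M)=\delta(M)+\tfrac12\ord\det M .
\]
The orders of a rational function sum to zero, so $\mu(f)$ summed over the
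sphere is $\deg f$. Up to sign, the minors of $M^{-1}$ are the minors of
$M$ divided by $\det M$, counting 1 as the empty minor. Hence
$\mu(M^{-1})=\mu(M)$.

Let $M$ be one of $f,f^{-1}$ that is finite and mixing at $L_0$, and let
$M'$ be the corresponding one of $f',f'^{-1}$. Then $M'$ comes from $M$ by
multiplying row $i$ and column $j$ by functions with orders $a_i$ and
$b_j$, say. Since $\delta(M)=0$,
\begin{equation}
\mu(f')-\mu(f)=\delta(M')+\tfrac12\Big(\sum a_i+\sum b_j\Big). \label{mu}
\end{equation}

In $[I_d\ M(L_0)]$ give column $i$ of $I_d$ the weight $a_i$, and column
$j$ of $M(L_0)$ the weight $-b_j$. Condition (\ref{mix}) says that every
nonempty proper set $X$ of these columns has $\rank X>|X|/2$. Let $X_t$ be
the set of columns with weight above $t$. Choose a basis greedily, in
decreasing order of weight. It contains $\rank X_t$ members of $X_t$ for
each $t$. So its total weight $w$ obeys
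\begin{equation}
w-\tfrac12\Big(\sum a_i-\sum b_j\Big)
=\int_{-\infty}^\infty\big(\rank X_t-\tfrac12|X_t|\big)\,dt\ \ge0,
\label{greedy}
\end{equation}
with equality only if all the weights are equal.

The basis consists of the columns $I^c$ of $I_d$ and $J$ of $M(L_0)$, where
$\det M_{IJ}(L_0)\ne0$. Hence
\[
\delta(M')\ge-\sum_Ia_i-\sum_Jb_j=w-\sum a_i .
\]
So (\ref{mu}) is at least the left side of (\ref{greedy}). Now sum over
$L_0$. Result I(a) gives $\deg f'\le\deg f$, so equality holds in
(\ref{greedy}) at every point. Thus $a_i+b_j=0$ always. So no
$\alpha_i\beta_j$ has a pole, and each is constant.

\ul{(b)}. Let $\Omega=L^pf^{-1}$ and $\Omega'=L^pf'^{-1}$. Both are
polynomial, and $\Omega'_{ij}=\Omega_{ij}/(\beta_i\alpha_j)$. Fix $i,j$ and
$L_0\in\C$. By In and the Frobenius--K\"onig theorem, after deleting row
$i$ and column $j$ we can find $d-1$ nonzero entries of $\Omega(L_0)$, one
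in each remaining row and column. The product of the entrywise ratios
$\Omega'/\Omega$ over these positions is
\[
h_{ij}=\prod_{i'\ne i}\beta_{i'}^{-1}\prod_{j'\ne j}\alpha_{j'}^{-1}.
\]
So $h_{ij}$ is finite at $L_0$. At infinity use $L^{-p}f^{-1}$, whose value
there is $\Omega^T(0)$. Thus each $h_{ij}$ is a nonzero constant. Taking
ratios, $\alpha_j/\alpha_1$ and $\beta_i/\beta_1$ are constant. Then so is
$(\alpha_1\beta_1)^{d-1}$, and the claim follows. \done

\section{\bf Reverse Granger Causality}
We can now state the main result.

\hd{Theorem V}. Reverse Causality.\\
Let $d\ge2m$. Let the true model $(f,\Phi,N)$ obey Pr, Dv and Mx. Let
$(f',\Phi',N')$ be any equivalent model whose network has no larger ISS
order. Then, after alternation if needed,
\[
f'=GfG,\qquad \Phi'=\psi\,\Phi G^{-1},\qquad N'=N,
\]
where $G$ is constant, real and diagonal, and $\psi$ is scalar with
$|\psi|=1$ on $\T$. In particular $f$ and $f'$ have the same GC relations
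and the same GEMs, conditional or not. Further,

(a) The same holds with In and VAR order in place of Mx and ISS order.

(b) Suppose the competing $(f',N')$ lie in a semialgebraic family with $r$
parameters, as they do when the noise order is bounded. Let $q\ge2m(r+1)$.
Then Dv is not needed. The conclusion holds for almost every value of the
first $q$ coefficients of the true filters, whatever the others are.

\pf Theorems III(a) and IV give $N'=N$ and $f'=GfG$, in both the ISS and
VAR cases. Then (\ref{phi}) gives $G\phi'=\psi\phi$. Result I(c) does the
rest. For (b), note that Dv was used only for $Z_0$ and for those
$Z(f',N')$ that are null. These form a semialgebraic family with at most
$r$ parameters, so Theorem I(c) applies. \done

\medskip
So the reverse question has a positive answer. One fits the network of
least order, leaving the filters free. A relation is unidirectional in the
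fitted network iff it is unidirectional on the fast time scale.

For this to be useful the conditions must hold in networks that have
missing links. Write $z_t=(x_t^T,y_t^T)^T$. By \cite[Theorem IV]{So15},
$y_t$ dn-wgc $x_t$ iff $C_XA^kK_Y=0$ for all $k\ge0$, where $C_X$ and $K_Y$
are the corresponding rows of $C$ and columns of $K$. Take the span of the
columns of the $A^kK_Y$ as the last state coordinates. The condition then
says that $A,C,K$ are block lower triangular, with state blocks of sizes
$n_1,n_2$, say. Here $n_1\ge1$ unless $x_t$ is white.

\hd{Theorem VI}. Let $d\ge3$. Conditions Pr and Mx hold for almost every
member of each of these families:

(a) ISS models with a given state dimension $n\ge1$.

(b) ISS models in which $y_t$ dn-wgc $x_t$, with given $n_1\ge1$ and
$n_2\ge0$, where $x_t$ and $y_t$ each have at least three channels.

\noindent Conditions Pr and In hold for almost every member of each of
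these families:

(c) VAR($p$) models with a given graph $\cG$ in which every node has a
child and at least $s$ nodes have a parent.

(d) VAR($p$) models with diagonal $\Sigma$ and a given graph $\cG$ that
contains a directed cycle through all the nodes.

\pf See Appendix B.

\rems

(i) Family (b) is the hard case in \cite{So15}, where downsampling in
general destroys the unidirectional relation. Family (d) shows that
correlated innovations are not the source of the identification.

(ii) Some condition such as In is needed. If node $j$ has no child, its
factor $a_{jj}(L)$ can be traded with $\phi_j(L)$ at no cost in order. If
$y_t$ dn-sgc $x_t$, then advancing $y_t$ by one step gives another
VAR($p$). In these cases Theorem III and Corollary I still apply when Pr
and Dv hold.

(iii) By Theorem III(a), agreement on any band of frequencies identifies
the network. By Theorem III(c), under Dv the multiple $m$ is also
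identified, as the least one that fits.

\section{\bf Too Few Channels}
We now show that the bound $d\ge2m$ cannot be lowered. Let $\cB$ be the
Banach space of Hermitian matrix functions on $\T$ with real, absolutely
summable Fourier coefficients.

\hd{Theorem VII}. Let $2\le d<2m$ and let the network $f$ obey Pr.

(a) Every $C^\infty$ positive definite spectrum $S$ is the observed
spectrum of some model $(f,\Phi,N)$.

\noindent Now take $N=0$, and let $\Phi$ obey Dv and have exponentially
decaying coefficients.

(b) There is a set of frequencies of arbitrarily small measure outside
which every network close enough to $f$ in $\cB$ reproduces $S$, with a
suitable filter and no noise.

(c) If $f$ is a VAR, there is a $p_0$ with the following property. Fix
$p\ge p_0$ and $q\ge1$. Let $f_1$ be any VAR($p$) close enough to $f$, and
obtain $\Phi_1$ from $\Phi$ by any small enough change in the first $q$
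coefficients. Then $(f_1,\Phi_1,0)$ is equivalent to a noise free VAR($p$)
model whose GC graph is complete.

\medskip
We need two lemmas.

\hd{Lemma II}. If $d<2m$ and $F$ is separated, then
$\cT(u,v)=\C^{d\times d}$ for generic $(u,v)$.

\pf It is enough to find one point with no nonzero stress. Here
$s=\lfloor d/2\rfloor<m$. For $a\le s$ let $u_a=v_a$ be the indicator of
$B_a$, and take $u_m,v_m$ generic. If $d$ is odd, call the unpaired channel
$o$. Let $W$ be a stress.

On $B_a\times B_b$, $a\ne b$, the equations (\ref{stress}) for aliases
$a,b$ are the transpose of the nonsingular system (\ref{four}). So $W=0$
there. On $B_a\times B_a$ they make $W$ a multiple $t_a$ of the block
$W^0_a$ defined by (\ref{w0}). They also confine $W_{B_ao}$ to a fixed
line. The rows $B_a$ of $(W\circ F_m)v_m=0$ then put
\[
t_a\,\big(W^0_a\circ(F_m)_{B_aB_a}\big)(v_m)_{B_a}
\]
in a fixed line, or make it zero if $d$ is even. The $2\times2$ matrix here
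is nonsingular and $v_m$ is generic. So $t_a=0$, and then $W_{B_ao}=0$.
Only row $o$ remains, and $u_m^T(W\circ F_m)=0$ makes it zero. \done

\medskip
For $e\in\cB$ and vector filters $h,g$ put
\[
\cQ_e(h,g)(L^m)=\frac1m\sum_le(\zeta^lL)\circ h(\zeta^lL)g(\zeta^lL)^* .
\]
This is a bounded trilinear map in the norms given by absolute sums of
coefficients, and $S=N+\cQ_f(\phi,\phi)$. Let $\Gamma(L^m)$ be the
derivative of $\Psi_{F(L)}$ at $(u(L),\overline{u(L)})$ times its adjoint.
Explicitly,
\[
\Gamma X=\sum_lF_l\circ
\big[(X\circ\bar F_l)u_lu_l^*+u_lu_l^*(X\circ\bar F_l)\big].
\]
Put $\Delta=\det\Gamma$. This is real and even in frequency, and is nonzero
exactly where $\cT=\C^{d\times d}$.

\hd{Lemma III}. For all small $e,E\in\cB$ there is a filter $\phi'$ with
\[
\cQ_{f+\Delta^2(L^m)e}(\phi',\phi')=\cQ_f(\phi,\phi)+\Delta^2E .
\]

\pf Both $\Gamma$ and its adjugate act boundedly on $\cB$. For $X\in\cB$
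put $Y=\operatorname{adj}(\Gamma)X$ and
$(\cR X)(L)=m^{-1}\big(Y(L^m)\circ\overline{f(L)}\big)\phi(L)$. This is a
real summable filter, and
$\cQ_f(\cR X,\phi)+\cQ_f(\phi,\cR X)=\Gamma Y=\Delta X$. Try
$\phi'=\phi+\Delta(L^m)\cR X$. On removing a factor $\Delta^2$, it is
enough that
\[
X+\cQ_f(\cR X,\cR X)+\cQ_e(\phi',\phi')=E .
\]
At $X=e=E=0$ this holds, and the derivative in $X$ is the identity. The
implicit function theorem in $\cB$ gives $X$. \done

\medskip\noindent\ul{Proof of Theorem VII}.
For (a), use Lemma II and interpolation to choose a finite length $\phi$
with $\Delta\not\equiv0$. Scale it so that $S_0=\cQ_f(\phi,\phi)<S$ on
$\T$. For (b) and (c), Lemma II and Dv give $\Delta\not\equiv0$. In each
case $\Delta$ is analytic near $\T$. Let $w_1,\dots,w_c$ be its zeros on
$\T$, with multiplicity, and put $\varpi(w)=\prod|w-w_k|^2$. This is a
trigonometric polynomial of degree $c$ with real coefficients, and
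$\varpi/\Delta^2$ is analytic near $\T$.

\ul{(a)}. By Hermite interpolation and symmetrization there is a
trigonometric polynomial $U\in\cB$ such that $(S-U)/\varpi$ is $C^\infty$.
Truncate its Fourier series to get $S=U+\varpi U_1+\varpi E_1$, with $U_1$
a trigonometric polynomial and $E_1$ as small as we please in $\cB$. Put
\[
N=U+\varpi U_1-S_0=S-S_0-\varpi E_1 .
\]
This is rational, and positive definite for small $E_1$. Apply Lemma III
with $e=0$ and $E=(\varpi/\Delta^2)E_1$. It gives
$N+\cQ_f(\phi',\phi')=S$.

\ul{(b)}. Let $\chi$ be smooth and even in frequency, zero near the $w_k$
and equal to 1 off a set of small measure. For $f'$ near $f$, apply
Lemma III with $E=0$ and $e=(\chi/\Delta^2)(L^m)\,(f'-f)$.

\ul{(c)}. Take $p_0$ larger than both $mcd^2$ and the order of $f$. By
Hurwitz's theorem the function $\Delta$ for $(f_1,\Phi_1)$ has at most $c$
zeros on $\T$. Form $\varpi$ from these zeros. Define $f'$ by
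\[
f'^{-1}=f_1^{-1}+\varpi(L^m)M(L),
\]
where $M\in\cB$ is a small trigonometric polynomial of degree at most
$p-mc$. By Result I(b), $f'$ is a VAR($p$). Also
$f'-f_1=-\varpi(L^m)f'Mf_1$. So Lemma III, with $E=0$, gives an equivalent
noise free model with network $f'$.

These $f'$ form a family of codimension $mcd^2$ among VAR($p$) models. The
models lacking a given edge have codimension $p>mcd^2$. So almost every
such $M$ gives the complete graph. \done

\rems

(i) Take $d\ge6$. By Theorem VI(b) the network in (a) can be unidirectional
in either direction, for the same data. In (c) the true graph can be
sparse. So Theorem V fails below the threshold in both its ISS and VAR
forms.

(ii) The filters constructed here may be two-sided. Truncating them and
delaying all channels equally gives one-sided filters whose spectra
converge uniformly to $S$. So for Gaussian data of any fixed length, a test
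of the false network that is valid for all one-sided filters has power at
most its level. We do not claim exact equivalence with one-sided filters.

\section{\bf Estimation}
Above the threshold the identification is stable. We show this for VARs.

Let $\theta=(A_1,\dots,A_p,\Sigma,N)$ range over a compact set $\Theta$ of
stable VAR($p$) models with $\Sigma>0$ and $\Sigma_{ii}=1$. Here $N$ is a
moving average spectrum of fixed order, described by its coefficients. We
eliminate the filters one frequency at a time, by putting
\[
\rho(\theta,S)^2=\int_\T\min_u
\big\|S(L^m)-N_\theta(L^m)-\Psi_{F_\theta(L)}(u,\bar u)\big\|^2\,
\frac{|dL|}{2\pi}.
\]
The diagonals of the $F_l$ are bounded away from zero. So minimizing values
of $u$ exist and are bounded, and $\rho$ is continuous in $\theta$.

Let $\theta_0\in\Theta$ be the true value. Let $\dist(\theta)$ be the
distance to the finite set obtained from $\theta_0$ by changing the signs
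of channels and, for even $m$, by alternation.

\hd{Theorem VIII}. Let $d\ge2m$ and let the true model obey Pr, Dv and In.

(a) There is a $c>0$ with $\rho(\theta,S)\ge c\,\dist(\theta)$ on $\Theta$.

(b) Suppose the data are Gaussian and the filter coefficients decay
exponentially. From $T$ observations form $\hat S$ out of the sample
autocovariances up to lag $(\ln T)^2$. If $\hat\theta$ minimizes
$\rho(\theta,\hat S)$, then $\dist(\hat\theta)=O_p(T^{-1/2}\ln T)$.

\pf \ul{(a)}. By Theorems III(a) and IV, $\rho(\theta,S)=0$ implies
$\dist(\theta)=0$. Also $\rho$ is unchanged by sign changes and
alternation. So if (a) fails, there are $\theta_k\to\theta_0$ with
$t_k=|\theta_k-\theta_0|>0$ and $\rho(\theta_k,S)=o(t_k)$. Along a
subsequence, $(\theta_k-\theta_0)/t_k\to\dot\theta\ne0$ and the minimized
residual is $o(t_k)$ at almost every $L$.

Fix such an $L$ with $(L,u)\notin Z_0$, where $u=u(L)$. Let $u^k$ be
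minimizers, with phases chosen so that each $u_l^*u^k_l\ge0$. Every limit
point fits exactly, so Theorem II(b) gives $u^k\to u$. By regularity the
derivative of $u\mapsto\Psi_F(u,\bar u)$ is injective on increments $h$
with every $u_l^*h_l$ real. Hence $u^k-u=O(t_k)$. Dividing the residual by
$t_k$ and passing to the limit gives
\[
\dot N(L^m)+\Psi_{\dot F(L)}(u,\bar u)\in\cT(u,\bar u),
\]
where dots denote derivatives along $\dot\theta$.

This is a semialgebraic condition on $(L,u)$. By Dv it holds on a set that
is not null. So Theorem II(c) applies at infinitely many $L$. Thus
$\dot N=0$ and $\dot f_{ij}=(\alpha_i+\beta_j)f_{ij}$ with
$\alpha_i,\beta_j$ rational. For $\Omega=L^pf^{-1}$ this reads
$\dot\Omega_{ij}=-(\beta_i+\alpha_j)\Omega_{ij}$. Repeat the proof of
Theorem IV(b), with sums of the ratios $\dot\Omega/\Omega$ in place of
products. It shows that each $\alpha_i+\beta_j$ is constant. By symmetry,
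$\dot f=Gf+fG$ for a real diagonal $G$.

Now $a\dot fa^*=\dot\Sigma-\dot aa^{-1}\Sigma-\Sigma(\dot aa^{-1})^*$, and
$\dot aa^{-1}$ contains only positive powers of $L$. Comparing constant
terms gives $\dot\Sigma=G\Sigma+\Sigma G$. Since $\dot\Sigma_{ii}=0$, we
get $G=0$. Hence $\dot f=0$, and the same identity gives $\dot\Sigma=0$ and
$\dot a=0$. This contradicts $\dot\theta\ne0$.

\ul{(b)}. The criterion is 1-Lipschitz in $S$ for the $L^2$ norm, and
$\rho(\theta_0,S)=0$. So
$c\,\dist(\hat\theta)\le\rho(\hat\theta,S)\le2\|\hat S-S\|_2$. Each sample
autocovariance used has mean square error $O(1/T)$, uniformly in the lag.
The omitted autocovariances decay exponentially. So Parseval's relation
gives $E\|\hat S-S\|_2^2=O((\ln T)^2/T)$. \done

\rems

(i) Discarding estimated coefficients smaller than $T^{-1/4}$ recovers the
fast GC graph with probability tending to 1.

(ii) The time domain GEMs are computed from stabilizing solutions of
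Riccati equations \cite{So15}, which are smooth in $\theta$. So they are
estimated at the rate in (b).

\section{\bf Conclusions}
We have answered the reverse question for finite order linear networks
observed through unknown filters and downsampled. Under conditions that
hold generically, the findings are these.

\begin{enumerate}
\item[(a)] With $d\ge2m$ channels, the observed spectrum determines the
fast spectrum of the filtered series (Theorem III).
\item[(b)] The fit of least order then gives the fast GC relations, the
GEMs and the filters, whatever their phase (Theorems V, VI).
\item[(c)] With $d<2m$ channels this fails (Theorem VII).
\item[(d)] Above the threshold a VAR network can be estimated at nearly the
parametric rate (Theorem VIII).
\end{enumerate}

So slow sampling and non-minimum phase HRFs do not, in themselves, remove
the fast causal structure from Gaussian data. They do mislead a GC analysis
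applied directly to the recorded series. But with enough channels the
structure remains in the cross spectra, and our proof recovers it by using
the variation of the HRF between regions.

These are results about information, and they assume the model is exact.
We have not bounded the constant in Theorem VIII. It may be very small for
strongly low pass filters, so we make no claim about fMRI records of
ordinary length. Nor have we given an efficient way to minimize $\rho$.
Identical filters and rational filters violate Dv, and are covered only
after the perturbation in Theorem V(b). These matters, along with noise of
unrestricted spectrum, are left for future work.

\appendix
\section{\bf Diverse Filters}
\ul{Proof of Theorem I(a)}.
If Dv fails, a nonzero polynomial in $L$ and the $2md$ functions
$\phi_i(\zeta^lL)$, $\phi_i(\zeta^{-l}L^{-1})$ vanishes on a subset of $\T$
of positive measure. By analyticity it vanishes identically.

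We use the polylogarithm $\sum_{t\ge1}t^\gamma w^t$ \cite[\S25.12]{DLMF}.
It is analytic off $[1,\infty)$, continues analytically across $(1,\infty)$
from either side, and is asymptotic to $\Gamma(1+\gamma)(1-w)^{-1-\gamma}$
as $w\to1$. So our functions are analytic on a connected domain, namely the
plane with finitely many radial slits. Their branch points
$\zeta^{-l}e^{\pm1/\tau_{ik}}$ are all distinct.

Take a relation involving as few of the functions as possible, and let $g$
be one of them. Write it as $\sum_kc_k(L)g(L)^k=0$, where the $c_k$ involve
only $L$ and the other functions. By minimality the $c_k$ do not all vanish
identically. Approach a branch point of $g$, with exponent $\gamma$, from
one side of its slit. The $c_k$ extend analytically to this point. So the
nonzero terms have orders $\ord c_k-k(1+\gamma)$. These are distinct
because $\gamma$ is irrational. The terms therefore cannot cancel, a
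contradiction.

\smallskip\noindent\ul{Proof of Theorem I(c)}.
Let $\nu$ be the real dimension of $\T\times\C^{md}$. The set
$\mathcal Z=\bigcup_\tau Z_\tau^{r+1}$ is semialgebraic, with dimension at
most $r+(r+1)(\nu-1)<(r+1)\nu$. So it is null.

For almost every $(L_0,\dots,L_r)$ the $2m(r+1)$ points
$(\zeta^lL_k)^{\pm1}$ are distinct. By Lagrange interpolation, the affine
map from the free real coefficients to $(u(L_0),\dots,u(L_r))$ is then
onto. Apply Fubini's theorem. For almost every choice of coefficients, the
set of $(L_0,\dots,L_r)$ with $(L_k,u(L_k))_{k=0}^r\in\mathcal Z$ is null.
For every $\tau$ this set contains the $(r+1)$-fold product of
$\{L:(L,u(L))\in Z_\tau\}$. So the latter set is null.

\smallskip\noindent\ul{Proof of Theorem I(b)}.
Apply (c) to the zero sets of the nonzero polynomials of degree at most $k$
in $(L,u,\bar u)$, conditioning on all but the first $q$ coefficients. Then
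intersect the resulting events over $k$. \done

\section{\bf Generic Networks}
Here we prove Theorem VI. In each family the parameters range over an open
subset of a vector space. So if the failure of a property is an algebraic
condition, one example shows that the property holds almost everywhere.

\subsection{\bf Condition Pr}
For fixed pairs, Pr asks that finitely many rational functions of $L$ be
nonzero. We may use a separate example for each.

In families (a), (b), (c) the choice $H=I$ gives $f=\Sigma$, which deals
with the entries of $f$. In (c) choose the pairs so that the first member
of each has a parent. Let $B_a=(i,i')$ and $B_b=(j,j')$. Each family
contains $H=I+\epsilon Le_ie_k^T$ for some $k\ne i$, where $e_i$ denotes a
unit vector. In (c), $k$ is a parent of $i$. In (a) and (b) take $A=0$,
$C=\epsilon e_ie_1^T$ and $K=e_1e_k^T$, where in (b) $k$ is a channel of
$x_t$. The derivative of $\ln\kappa_{ab}(f)$ at $\epsilon=0$ is
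$c_1L+c_{-1}L^{-1}$, with
\[
c_1=\Sigma_{kj}/\Sigma_{ij}-\Sigma_{kj'}/\Sigma_{ij'} .
\]
This is nonzero for generic $\Sigma$. So for small $\epsilon\ne0$ the $m$
rotations of $\kappa_{ab}(f)$ are distinct.

In (d) number the nodes along the cycle. Take $\Sigma=I$ and the chain
$z_{i,t}=\frac12z_{i,t-1}+z_{i-1,t-1}+\epsilon_{i,t}$, with $z_{0,t}=0$. On
$\T$, up to row and column scaling,
\[
f_{ij}=\lambda_{\min(i,j)},\qquad \lambda_i=x+\dots+x^i,\qquad
x=|1-L/2|^2 .
\]
Take $B_a=(a,a+s)$. For $a\le b$ we get
$\kappa_{ab}=\kappa_{ba}=\lambda_{a+s}/\lambda_b$. Since $a+s>b$, this is
strictly increasing in $x$. Its only minimum on $\T$ is at $L=1$, so its
rotations are distinct.

\subsection{\bf Generic Innovations Variance}
\noindent{\bf Lemma IV}. Let $d\ge3$.

(a) Let $P(L),Q(L)$ be rational $d\times d$ matrices. For almost every
symmetric $\Sigma$, the matrix $P\Sigma Q^T$ is fully indecomposable at
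every point where $P,Q$ are finite and nonsingular.

(b) Let $P,Q$ be constant, and let any $k$ rows of either be independent.
For almost every symmetric $\Sigma$, all $k\times k$ minors of
$P\Sigma Q^T$ are nonzero.

\pf We may work with complex symmetric $\Sigma$, since a proper algebraic
subset meets the real ones in a null set.

\ul{(a)}. A zero block with $|I|+|J|=d$ has two zeros in one row or column.
So $y^T\Sigma w=y^T\Sigma w'=0$, where $y\ne0$ and $w,w'$ are independent.
The map $\Sigma\mapsto\Sigma y$ is onto, so these are two independent linear
conditions. As $L$ varies they sweep out a set of codimension at least one.

\ul{(b)}. Given $d\times k$ matrices $U,V$ of rank $k$, choose a
$d\times k$ matrix $X$ with $U^TX$ and $X^TV$ nonsingular. Then
$\det(U^T\Sigma V)\ne0$ at $\Sigma=XX^T$. \done

\medskip
Inversion preserves null sets, so the lemma applies to $\Sigma^{-1}$ too.

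\subsection{\bf Condition Mx}
In families (a) and (b), almost every $(A,C,K)$ has these properties.

(i) $A$ and $A-KC$ have $2n$ distinct eigenvalues between them.

(ii) For each right eigenvector $v$ of $A$, the vector $Cv$ has at least
three nonzero entries.

(iii) For each left eigenvector $w$ of $A-KC$, the vector $w^TK$ has at
least three nonzero entries.

\noindent Indeed failure is an algebraic condition. For an example take $A$
diagonal with distinct entries, and $K=\epsilon K_0$, with all permitted
entries of $C$ and $K_0$ positive. For small $\epsilon\ne0$ the eigenvectors
of $A-KC$ are near the coordinate vectors. Its eigenvalues are
$A_{kk}-\epsilon(K_0C)_{kk}+O(\epsilon^2)$, with $(K_0C)_{kk}>0$.

Fix such a triple. Since $f(L^{-1})=f^T(L)$, we need only consider
$1\le|L|\le\infty$. There $H(L^{-1})$ is finite and nonsingular. Recall that
\[
\det H(L)=\frac{\det(L^{-1}I-A+KC)}{\det(L^{-1}I-A)} .
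\]
Put $e=|I|+|J|-d$. For any $M$ we have
$\rank M_{IJ}\ge e-\operatorname{corank}M$. There are three cases.

If $L^{-1}$ is none of the $2n$ eigenvalues, $f(L)$ is finite and
nonsingular. Then (\ref{mix}) is automatic for $e\ne0$, and Lemma IV(a)
gives it for $e=0$.

If $L^{-1}$ is an eigenvalue of $A-KC$, then $H(L)$ has rank $d-1$ and left
null vector $w^TK$. By (iii) any two of its rows are independent. By
Lemma IV(b) all entries and all $2\times2$ minors of $f(L)$ are nonzero.
This gives (\ref{mix}) for $e\le2$. For $e\ge3$ use $e-1>e/2$.

If $L^{-1}$ is an eigenvalue of $A$, then $H^{-1}(L)$ is finite, of rank
$d-1$, with right null vector $Cv$. The same argument, with (ii), applies
to $f^{-1}=H^{-T}(L^{-1})\Sigma^{-1}H^{-1}(L)$.

The last two cases concern finitely many points. So Mx holds for almost
every $\Sigma$.

\subsection{\bf Condition In}
In family (c), each column of $a(L)$ has at least two entries that are not
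constrained to vanish. Generically they have degree $p$ and no common root.
So $P=L^pa^T(L^{-1})$ and $Q=a^T(L)$ have no zero row at any $L\in\C$, and
$L^pf^{-1}=P\Sigma^{-1}Q^T$. Use Lemma IV(a) where $P,Q$ are nonsingular.
Use Lemma IV(b), with $k=1$, at the finitely many other points.

In family (d), failure of In means that certain binary forms of degree $2p$
have a common zero. This is an algebraic condition, so we need one example.
Take $\Sigma=I$ and only the edges $j\to j+1$, with indices modulo $d$.
Write $b_j=a_{jj}$, $c_j=a_{j+1,j}$ and $\tilde b(L)=b(L^{-1})$. The entries
of $f^{-1}$ at $(j,j)$, $(j,j+1)$ and $(j+1,j)$ are
\[
\tilde b_jb_j+\tilde c_jc_j,\qquad \tilde c_jb_{j+1},\qquad
\tilde b_{j+1}c_j,
\]
and the rest are zero. Take all $b_j,c_j$ of degree $p$, with their nonzero
roots and the reciprocals of these all distinct. Then no two of the off
diagonal entries share a nonzero root. Rescaling $c_j$ moves the roots of
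the $(j,j)$ entry only, and lets them avoid any given finite set of nonzero
points. So we can arrange that at each $L\ne0$ at most one of these $3d$
entries vanishes.

A block with $|I|+|J|=d$ contains at least two of the $3d$ positions. For
if $|I|\le d-2$, the rows $I$ meet these positions in at least $|I|+2$
columns. And if $|I|=d-1$, the single column $J$ contains three of them, at
most one of which is outside $I$. So the block is nonzero. At $L=0$ the
matrix is $-A_p^T$, whose rows $I$ have nonzero entries in at least $|I|+1$
columns. So In holds. \done

\end{document}
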